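\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\S{\mathscr{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cst}{\mathrm{Cst}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}\newtheorem{remark}{Remark}[section]

\title{Prescribing the spectral asymptotics\\ of sub-Riemannian Laplacians}
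\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
We study the inverse problem for the spectral asymptotics of smooth sub-Riemannian Laplacians. The main result is that, on any closed manifold of dimension $n\geq 6$, the whole small-time expansion of the heat trace can be prescribed, with any real leading exponent larger than $n/2$. This section states the results and relates them to earlier work. The terminology is that of \cite{CHT}.

\paragraph{Setting.}
Let $(M,D,g)$ be a sub-Riemannian (sR) structure on a closed connected manifold of dimension $n$, generated by finitely many $C^\infty$ vector fields $X_i$ that satisfy the H\"ormander condition at every point. Given a smooth positive measure $\mu$, the sR Laplacian is $\triangle=-\sum_i X_i^*X_i$. We write $e(t,q,q')$ for its heat kernel, $N(\lambda)$ for the number of eigenvalues of $-\triangle$ in $[0,\lambda]$, and
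$$
Z(t)=\Tr(e^{t\triangle})=\int_M e(t,q,q)\,d\mu(q).
$$
The \emph{singular set} $\S$ consists of the points near which the growth vector is not constant. The structure is \emph{equiregular} if $\S=\emptyset$, and \emph{almost-Riemannian} if $D=TM$ on a dense open set. The \emph{local Weyl measure} is the weak limit of $e(t,q,q)\,d\mu(q)/Z(t)$ as $t\to0^+$, if this limit exists.

\paragraph{Known asymptotics.}
For an equiregular structure of Hausdorff dimension $\mathcal Q$ one has
\begin{equation}\label{equireg}
Z(t)\sim t^{-\mathcal Q/2}\sum_{k\geq0}a_k(g,\mu)\,t^k
\end{equation}
(see \cite{Metivier,BenArous,BGS,CHT_AHL}). For an arbitrary structure, Fefferman and Phong \cite{FP} determined $N(\lambda)$ up to multiplicative constants. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} obtained complete expansions for singular structures that are real analytic, or stratified and nilpotentizable. In these cases the Weyl measure exists and
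$$
N(\lambda)\sim \Cst\,\lambda^\gamma\ln^k\lambda,\qquad \gamma\in\mathbb Q,\quad k\in\{0,\dots,n\}.
$$
They also gave smooth examples with flat coefficients in which a rational power is multiplied by a more unusual slowly varying factor \cite[Section 9.4]{CHT}. They knew of no structure whose local heat trace is not regularly varying, and expected that one would need a non-stratifiable singular set \cite[Remark 2.3]{CHT}. They end by asking which classes of singularities lead to expansions in a definite asymptotic scale.

\paragraph{The inverse problem.}
We ask which asymptotics occur. A finite part of the spectrum can be prescribed by a Riemannian metric in dimension at least three \cite{CdV87}. At high energy, Chitour, Prandi and Rizzi \cite{CPR} realize $N(\lambda)\sim\lambda^{n/2}\upsilon(\lambda)$, for any nondecreasing slowly varying $\upsilon$, by incomplete Riemannian metrics. Other real exponents occur for metrics with non-smooth coefficients such as $x^{-\beta}$ (see \cite{CDT} and the references there). These results concern the leading term, for operators that are in general not smooth H\"ormander operators. We know of no earlier smooth sR structure with an irrational Weyl exponent.

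\paragraph{Contact sR structures.}
In Riemannian geometry, the leading quadratic part of the heat coefficients of high order has a definite sign \cite{BGO}. This is what yields the compactness of isospectral sets of surfaces \cite{OPS}. The coefficients can be made very large in absolute value \cite{BGK}. Part \ref{part_contact} shows that on a contact manifold the sign is lost, and that the coefficients can take any values.

\begin{customthm}{I}\label{thmI}
Let $(M,D,g)$ be a closed contact sR manifold, let $\mu$ be a smooth positive measure and let $U\subset M$ be a nonempty open set. There is an integer $k_0\geq 2$, which is an absolute constant if $n=3$, with the following property. For every $r\geq k_0$ and every real sequence $(b_k)_{k\geq r}$, there are a smooth metric $g'$ on $D$ and a smooth positive measure $\mu'$ such that
$$
a_k(g',\mu')=b_k\qquad\forall k\geq r .
$$
The pair $(g',\mu')$ can be taken equal to $(g,\mu)$ outside $U$ and arbitrarily close to it in $C^{r-1}$.
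\end{customthm}

\paragraph{Singular sR structures.}
Our main results are proved in Part \ref{part_singular}. Here every term of the expansion is prescribed, and so are the exponents.

\begin{customthm}{II.1}\label{thmII1}
Let $M$ be a closed connected manifold of dimension $n\geq6$. Let $\gamma_0>\gamma_1>\cdots$ be real numbers tending to $-\infty$, with $\gamma_0>n/2$. Let $P_0,P_1,\dots$ be real polynomials, the leading coefficient of $P_0$ being positive. Then $M$ carries a smooth almost-Riemannian structure and a smooth positive measure such that, to all orders as $t\to0^+$,
$$
Z(t)\sim\sum_{j\geq0}\frac{P_j(|\ln t|)}{t^{\gamma_j}} .
$$
\end{customthm}

For example, one can have $Z(t)=t^{-\pi}+\OO(t^\infty)$ on the six-dimensional sphere. The same sphere reproduces, modulo $\OO(t^\infty)$, the heat trace of every closed Riemannian manifold of dimension larger than $6$. No exponent below $n/2$ can occur: the cometric is dominated by a Riemannian one, so $N(\lambda)\geq\Cst\,\lambda^{n/2}$ by the min-max principle.

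Recall that $F$ is \emph{regularly varying of index $\gamma$} if it is positive and measurable and $F(a\lambda)/F(\lambda)\to a^\gamma$ as $\lambda\to+\infty$, for every $a>0$.

\begin{customthm}{II.2}\label{thmII2}
Let $M$ be as above. Each of the following properties holds for some smooth almost-Riemannian structure and some smooth positive measure on $M$.
\begin{enumerate}
\item $N(\lambda)\sim F(\lambda)$, where $F$ is any given regularly varying function of index $\gamma>n/2$.
\item $\ln N(\lambda)/\ln\lambda$ has no limit.
\item $N(\lambda)\sim\Cst\,\lambda^\gamma$, where $\gamma>n/2$ is given, and the spectral zeta function has a vertical line as a natural boundary.
\end{enumerate}
\end{customthm}

These phenomena do not require a complicated singular set.

\begin{customthm}{II.3}\label{thmII3}
In Theorems \ref{thmII1} and \ref{thmII2}, the structure can be chosen so that, in addition:
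\begin{enumerate}
\item $\S$ is the union of two disjoint equisingular tori of dimension $n-5$;
\item along each torus, in suitable coordinates, $\triangle$ agrees to infinite order with an operator with polynomial coefficients;
\item the local Weyl measure does not exist.
\end{enumerate}
\end{customthm}

Thus the rationality of the exponent, the bound on the power of the logarithm and the existence of the Weyl measure all fail for smooth structures, even when $\S$ is an equisingular submanifold.

\paragraph{The staircase construction.}
We use operators of the form $\partial_x^2+\Delta_q+(x^{2K}+W(q))\,\partial_y^2$, whose heat trace is governed by the volume of the sublevel sets of $W$. For $p\in\R^3$, the set $\{(|p|^2-\varrho^2)^{2k}<w\}$ has volume of order $w^{3/4k}$ if $\varrho=0$, and of the larger order $\varrho\, w^{1/2k}$ if $\varrho>0$. This lack of semicontinuity in three variables is the phenomenon found by Varchenko \cite{Varchenko}. By letting $\varrho$ tend to $0$ flatly in a fourth variable, we reach every intermediate exponent. The effect of flat terms on local zeta functions is studied in \cite{KN}.

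To control all orders, we make $W$ independent of the fourth variable on infinitely many intervals, called plateaus. Modulo $\OO(t^\infty)$, the heat trace is then an \emph{affine} function of their lengths. Its linear part is close to a convolution in the variable $\ln t$, which we invert modulo $\OO(t^\infty)$.

\paragraph{What is not proved.}
We prescribe asymptotics, not individual eigenvalues. Part \ref{part_singular} does not treat the dimensions $n\leq5$ or the endpoint $\gamma=n/2$. Theorem \ref{thmI} does not prescribe the first $k_0$ coefficients.

\section{Reminders on heat kernels}\label{sec_reminders}
We use two known facts.

\paragraph{Locality.}
If two selfadjoint sR Laplacians and their measures agree on an open set, then their heat kernels differ by $\OO(t^\infty)$, uniformly on compact subsets of that set \cite[Theorem 3.1]{CHT_AHL}.

\paragraph{Local expansion.}
Near a regular point, $t^{\mathcal Q/2}e(t,q,q)\sim\sum_k c_k(q)t^k$ locally uniformly, with smooth coefficients $c_k$ \cite[Theorem A]{CHT_AHL}. They are built from the nilpotentized heat kernel and from finitely many Taylor coefficients of $\triangle$ at $q$ (see \cite[Section 6]{CHT_AHL}, and \cite{BGS} for the parametrix in the contact case). Auxiliary parameters enter this construction in the same way as $q$. Hence, for a smooth family of contact structures and measures, $c_k$ is smooth in the parameters and the expansion can be differentiated with respect to them. Replacing $(\triangle,\mu)$ with $(h^2\triangle,h^{-\mathcal Q}\mu)$ multiplies $c_k$ by $h^{2k}$.

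\part{Contact case}\label{part_contact}
In this part $D$ is a contact distribution, $n=2d+1$ and $\mathcal Q=2d+2$. The two parts of the article are independent, and so are their notations.

\section{Oscillating perturbations}
Fix $q_0\in U$. By the normal form of skew-symmetric matrices, there is an orthonormal frame $X_1,\dots,X_{2d}$ of $D$ near $q_0$ whose nilpotentization at $q_0$ is
\begin{equation}\label{heis}
\widehat X_{2i-1}=\partial_{x_i},\qquad \widehat X_{2i}=\partial_{y_i}+\nu_ix_i\partial_z,\qquad \nu_i>0,\quad\nu_1=1 .
\end{equation}
Fix a smooth function $\psi$ with $X_1\psi(q_0)=1$ and $X_i\psi(q_0)=0$ for $i\geq2$. We shrink $U$ so that the frame is defined on $U$ and $d\psi\neq0$ there.

Let $(A,B,C)\in\R^3$. The \emph{perturbation by} a small function $w$ replaces $X_1$, $X_2$ and $\mu$ with
\begin{equation}\label{pert}
\Big(1-\frac{Bw}2\Big)^{-1}X_1,\qquad \Big(1+\frac{Aw}2\Big)X_2,\qquad e^{-2Cw}\Big(1-\frac{Bw}2\Big)\mu ,
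\end{equation}
and keeps the other vector fields. It does not change $D$. We write $a_k[w]$ for the resulting coefficients in \eqref{equireg}.

\subsection{The two-scale limit}
Let $\widehat\psi^q$ be the part of $\psi-\psi(q)$ that is homogeneous of degree one in privileged coordinates at $q$. Perturb the nilpotentized structure and measure at $q$ by $\varepsilon\cos(\vartheta+\widehat\psi^q)$. Take the resulting coefficient $c_k$ at the origin, and multiply it by the density of the perturbed measure with respect to the unperturbed one. We denote by $H_k(q)$ the coefficient of $\varepsilon^2$ in this quantity, averaged over $\vartheta\in\R/2\pi\Z$. It is continuous in $q$.

\begin{lemma}\label{lem_twoscale}
Let $\chi\in C_c^\infty(U)$. As $\tau\to+\infty$, uniformly for small $\varepsilon$,
$$
a_k[\varepsilon\chi\cos(\tau\psi)]-a_k[0]=\varepsilon^2\tau^{2k}\Big(\int_M\chi^2H_k\,d\mu+\oo(1)+\OO(\varepsilon)\Big)+\OO(\varepsilon\tau^{-\infty}).
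$$
\end{lemma}

\begin{proof}
Let $\delta^q_h$ be the dilations in privileged coordinates depending smoothly on $q$, and let $h=1/\tau$. Pull everything back by $\delta_h^q$, then multiply the frame by $h$ and the measure by $h^{-\mathcal Q}$. The function $w$ becomes
$$
\varepsilon\,\chi(\delta^q_hx)\cos\Big(\vartheta+\frac{\psi(\delta_h^qx)-\psi(q)}h\Big),\qquad\vartheta=\tau\psi(q).
$$
This is a smooth family of contact structures with parameters $(q,h,\vartheta,\varepsilon)$, up to $h=0$. By Section \ref{sec_reminders},
$$
a_k[\varepsilon\chi\cos(\tau\psi)]-a_k[0]=\tau^{2k}\int_M\mathcal C(q,1/\tau,\tau\psi(q),\varepsilon)\,d\mu(q),
$$
where $\mathcal C$ is smooth and vanishes if $\varepsilon=0$ or $q\notin\mathrm{supp}\,\chi$. Moreover $\mathcal C$ is invariant under $(\vartheta,\varepsilon)\mapsto(\vartheta+\pi,-\varepsilon)$.

Write $\mathcal C=\varepsilon\mathcal C_1+\varepsilon^2\mathcal C_2+\OO(\varepsilon^3)$. Since $d\psi\ne0$, the nonconstant Fourier modes in $\vartheta$ of $\mathcal C_1$ and $\mathcal C_2$ have integral $\OO(\tau^{-\infty})$. The mean of $\mathcal C_1$ is zero by the invariance, and the mean of $\mathcal C_2$ is $\chi^2H_k+\OO(h)$.
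\end{proof}

\subsection{The second variation on the Heisenberg group}

\begin{lemma}\label{lem_sign}
For all large $k$, the number $(-1)^kH_k(q_0)$ is positive if $(A,B,C)=(0,0,1)$, and negative if $(A,B,C)=(1,-k,\frac1{8k})$.
\end{lemma}

\begin{proof}
We perturb \eqref{heis} by $w=\varepsilon\cos x_1$. By left invariance, averaging over $\vartheta$ amounts to averaging the diagonal heat density over a period in $x_1$.

In the coordinate $x=x_1-\frac{\varepsilon B}2\sin x_1$, the first vector field is $\partial_x$ and the measure has density $e^{-2Cw}$. Conjugate by $e^{-Cw}$ and take the Fourier transform in $(y_1,z)$, with dual variables $(\zeta,\eta)$. Set $\vartheta=-\zeta/\eta$ and $\xi=x-\vartheta$. The part of $-\triangle$ that acts on $x$ becomes
$$
L=-\partial_\xi^2+\eta^2\xi^2+\varepsilon U_1+\varepsilon^2U_2+\cdots,
$$
where
$$
U_1=\re\big(e^{i(\xi+\vartheta)}f(\xi)\big),\qquad f(\xi)=A\eta^2\xi^2-iB\eta^2\xi+C .
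$$
The function $U_2$ is a combination of $\eta^2\xi^2$, $\eta^2\xi$, $\eta^2$ and $1$ with coefficients that are periodic functions of $\xi+\vartheta$. By Mehler's formula in the other variables, the averaged heat density is a positive constant times
\begin{equation}\label{avdens}
\int_\R|\eta|\prod_{i=2}^d\frac{\nu_i\eta}{\sinh(\nu_it\eta)}\int_0^{2\pi}\Tr(e^{-tL})\,d\vartheta\,d\eta .
\end{equation}
We may differentiate in $\varepsilon$ under the integral, because $L\geq\Cst\,|\eta|$ for large $|\eta|$, uniformly for small $\varepsilon$.

Set $\alpha=t\eta$. By the Duhamel formula, the coefficient of $\varepsilon^2$ in $\Tr(e^{-tL})$ is
$$
\frac1{2\sinh|\alpha|}\Big(\frac{t^2}2\int_0^1\E\big[U_1(\xi_0)U_1(\xi_s)\big]ds-t\,\E\big[U_2(\xi_0)\big]\Big).
$$
Here $(\xi_s)$ is the periodic Gaussian process of the harmonic oscillator. It is centered and stationary, and
$$
\E[\xi_0\xi_s]=\frac{t\,\Gamma_s}{\alpha^2},\qquad \Gamma_s=\frac{\alpha\cosh(\alpha(1-2s))}{2\sinh\alpha}.
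$$
After averaging over $\vartheta$, and for fixed $\alpha$, the term containing $U_2$ involves only the powers $t^{-1}$, $1$ and $t$. It does not contribute to $H_k$ for $k\geq2$. For the other term, set
$$
c=\frac{\Gamma_0-\Gamma_s}{\alpha^2}=\frac{\sinh(s\alpha)\sinh((1-s)\alpha)}{\alpha\sinh\alpha}.
$$
The mean over $\vartheta$ of $U_1(\xi_0)U_1(\xi_s)$ is $\frac12\re\big(e^{i(\xi_0-\xi_s)}f(\xi_0)\overline{f(\xi_s)}\big)$. Completing the square and applying Wick's formula, we get
$$
t^2\,\E\big[e^{i(\xi_0-\xi_s)}f(\xi_0)\overline{f(\xi_s)}\big]=t^2e^{-tc}\,\E\big[f(\xi_0+itc)\overline{f(\xi_s+itc)}\big]=e^{-tc}\,\mathcal P(t),
$$
with
$$
\mathcal P(t)=2A^2\Gamma_s^2+\frac{\alpha^2\Gamma_s}t(2Atc-B)^2+\big(A\Gamma_0+\alpha^2c\,(B-Atc)+Ct\big)^2 .
$$
Write $\mathcal P(t)=\sum_{j=-1}^2p_jt^j$. We multiply \eqref{avdens} by $t^{d+1}$ and extract the coefficient of $\varepsilon^2t^k$. For $k\geq2$, this shows that $(-1)^kH_k(q_0)$ has the sign of
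\begin{equation}\label{signint}
\sum_{j=-1}^2\frac{k!}{(k-j)!\,k^j}\int p_j\,\Big(-\frac kc\Big)^j\,d\pi_k ,
\end{equation}
where $\pi_k$ is the probability measure on $\R\times[0,1]$ proportional to $c^k\prod_{i=1}^d\frac{\nu_i\alpha}{\sinh(\nu_i\alpha)}\,d\alpha\,ds$.

For the first triple, $\mathcal P(t)=t^2$ and \eqref{signint} is positive.

For the second triple we use Laplace's method. We have $c\leq\tanh(\alpha/2)/(2\alpha)$, so $c$ has a unique maximum, at $(\alpha,s)=(0,\frac12)$. Near this point,
$$
4c=1-\frac{\alpha^2}{12}-4\Big(s-\frac12\Big)^2+\cdots .
$$
Under $\pi_k$, the variable $\sqrt k\,(\alpha,s-\frac12)$ therefore converges to a Gaussian, together with all its moments, and the mean of $k\alpha^2$ tends to $6$. Each $|k^jp_j|$ is bounded by a fixed polynomial in $k\alpha^2$, so each of the four integrals in \eqref{signint} stays bounded. Hence \eqref{signint} equals $\int\mathcal P(-k/c)\,d\pi_k+\oo(1)$. Now
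$$
\mathcal P(-k/c)=2\Gamma_s^2-k\alpha^2c\,\Gamma_s+\Big(\Gamma_0-\frac1{8c}\Big)^2 ,
$$
and at the maximum $\Gamma_0=\Gamma_s=\frac12$ and $c=\frac14$. So \eqref{signint} tends to $\frac12-\frac68=-\frac14$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmI}}
Let $k_0\geq2$ be such that Lemma \ref{lem_sign} holds for $k\geq k_0$. It depends only on $\nu_2,\dots,\nu_d$. Choose pairwise disjoint closed balls $U_j^\pm\subset U\setminus\{q_0\}$, $j\geq r$, converging to $q_0$, such that $\pm H_j>0$ on $U_j^\pm$ for the appropriate triple of Lemma \ref{lem_sign}. Take $\chi_j^\pm$ supported in the interior of $U^\pm_j$, with $\int(\chi_j^\pm)^2H_j\,d\mu=\pm1$. For $\sigma\in\R$ of sign $\pm$, set
$$
w_j(\sigma)=\sqrt{|\sigma|}\,\tau_j^{-j}\chi_j^\pm\cos(\tau_j\psi),\qquad \delta_{j,k}(\sigma)=a_k[w_j(\sigma)]-a_k[0].
$$
Fix $\varepsilon_0>0$. We choose $R_k$ and $\tau_k$ by induction on $k\geq r$. First let
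$$
R_k=1+|b_k-a_k[0]|+\sum_{r\leq j<k}\ \sup_{|\sigma|\leq R_j}|\delta_{j,k}(\sigma)| .
$$
By Lemma \ref{lem_twoscale}, we can then take $\tau_k$ so large that, for $|\sigma|\leq R_k$, the perturbation by $w_k(\sigma)$ has size at most $2^{-k}\varepsilon_0$ in $C^{k-1}$ and
$$
|\delta_{k,k}(\sigma)-\sigma|\leq2^{-k},\qquad|\delta_{k,i}(\sigma)|\leq2^{-k}\quad\forall i<k .
$$

For $(\sigma_j)\in\prod_j[-R_j,R_j]$, perform all the perturbations by $w_j(\sigma_j)$ at once. The result is smooth and is $\varepsilon_0$-close to $(g,\mu)$ in $C^{r-1}$. By locality, its $k$-th heat coefficient is $a_k[0]+\sum_j\delta_{j,k}(\sigma_j)$. The map
$$
(\sigma_k)_k\longmapsto\Big(\sigma_k+b_k-a_k[0]-\sum_j\delta_{j,k}(\sigma_j)\Big)_k
$$
is continuous for the product topology and sends $\prod_k[-R_k,R_k]$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, which gives $(g',\mu')$. \qed

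\part{Singular case}\label{part_singular}
In this part we fix $n\geq6$ and $\gamma>n/2$. Section \ref{sec_prelim} introduces a convolution kernel and a class of remainders. Section \ref{sec_main} states a general realization theorem and deduces from it the theorems of the introduction. It is proved in Section \ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}
\subsection{Parameters}
Set $K=\lfloor2\gamma-n\rfloor+2$ and $\beta=\frac12-\frac1{2K}$, and define $\theta$ by
$$
\gamma=\frac n2+K(\beta-\theta).
$$
Then $K\geq2$, $0<\theta\leq\frac1{2K}$ and $\theta<\beta$. It follows that $\theta<\frac3{4(K+1)}$: use $\theta<\beta$ if $K=2$, and $\theta\leq\frac1{2K}$ if $K\geq3$. The intervals $(\frac1{2k},\frac3{4k})$ with $k>K$ cover $(0,\frac3{4(K+1)})$, so we can fix an integer $k>K$ with
$$
\frac1{2k}<\theta<\frac3{4k}.
$$
We put $a=\theta-\frac1{2k}$ and $b=(K+2)\frac\pi2$. Throughout, $\kappa>0$ is small enough that
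\begin{equation}\label{kappa}
4\kappa<\min\Big(a,\ \frac3{4k}-\theta,\ \beta-\theta,\ \frac1K-\frac1k\Big).
\end{equation}
The time $t\in(0,1]$ is replaced by the variable
$$
v=K\ln\frac1t\geq0 .
$$

\subsection{Flat and admissible functions}
For $N\in\N^*$, let $S_N$ be the strip $\{|\im v|\leq b-N^{-2}\}$.

\begin{definition}\label{def_adm}
A family of real functions $R$ on $[0,+\infty)$ is \emph{flat} if there are constants $C_N$ such that $|R(v)|\leq C_Ne^{-Nv}$ for all $N$, $v$ and $R$. It is \emph{admissible} if there are constants $C_N$ such that, for every $N$ and every $R$ in the family, some function $R_N$ holomorphic near $S_N$ satisfies
\begin{equation}\label{adm}
|R_N(v)|\leq C_Ne^{-3\kappa\,\re v}\quad\forall v\in S_N,\qquad |R(v)-R_N(v)|\leq C_Ne^{-Nv}\quad\forall v\geq0 .
\end{equation}
\end{definition}

\begin{remark}\label{rem_adm}
It is enough to have the first bound for $\re v\geq0$, together with $|R_N(v)|\leq C_Ne^{C_N|v|}$ for $\re v\leq0$. Indeed, one can then multiply $R_N$ by $\pi^{-1/2}\int_0^\infty e^{-(v-w)^2}dw$. In particular, a bounded function is admissible if it has an asymptotic expansion in terms $v^ie^{-\alpha_jv}$, with $3\kappa<\alpha_j\to+\infty$ and finitely many $i$ for each $j$. This applies to $t^\gamma$ times a \emph{classical expansion} $\sum_{i\geq0}c_it^{i-n/2}$, because $t^{\gamma-n/2}=e^{-(\beta-\theta)v}$.
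\end{remark}

\subsection{The convolution kernel}
Let $0<E_0<E_1<\cdots$ be the eigenvalues of $-\partial_x^2+x^{2K}$ on $\R$. They satisfy $E_j\sim\Cst\,j^{2K/(K+1)}$. Hence the function
$$
\Theta(r)=\sum_j\exp\big(-E_jr^{1/(K+1)}\big)
$$
is $\OO(r^{-1/2K})$ at $0$ and decays rapidly at infinity. By scaling,
\begin{equation}\label{scal}
\Tr\exp(t\partial_x^2-\sigma x^{2K})=\Theta(t^K\sigma).
\end{equation}
For a function $G$ on $(0,+\infty)$ we set
$$
\mathcal IG(v)=e^{(\theta-1/2)v}\int_0^\infty\sigma^{-1/2}\,\Theta(e^{-v}\sigma)\,G(\sigma)\,d\sigma .
$$
A \emph{sector} will mean a set $\{\sigma\neq0,\ |\arg\sigma|\leq\alpha\}$ with $\alpha<\pi/2$.

\begin{lemma}\label{lem_I}
Let $\vartheta<\beta$. If $G=\OO(\sigma^{-\vartheta})$ on $(0,+\infty)$, then $\mathcal IG=\OO(e^{(\theta-\vartheta)v})$ on $\R$. If $G$ is holomorphic for $\re\sigma>0$ and is $\OO(|\sigma|^{-\vartheta})$ on every sector, then $\mathcal IG$ is holomorphic for $|\im v|<b$ and is $\OO(e^{(\theta-\vartheta)\re v})$ on every $S_N$. The constants depend on $G$ only through those of the assumption.
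\end{lemma}

\begin{proof}
For real $v$, substitute $\sigma=e^vr$. The integral $\int_0^\infty r^{-1/2-\vartheta}\Theta(r)\,dr$ converges because $\vartheta<\beta$. For complex $v$, rotate the path of integration to the ray $\arg\sigma=\im v/(K+2)$. Then $(e^{-v}\sigma)^{1/(K+1)}$ has argument $-\im v/(K+2)$. For $v\in S_N$, both arguments stay in a compact subset of $(-\frac\pi2,\frac\pi2)$. So $|\Theta(e^{-v}\sigma)|\leq\Theta(c\,e^{-\re v}|\sigma|)$ for some $c>0$, and the same estimate applies.
\end{proof}

Let $\mathsf c_1=\pi^{-1/2}(4\pi)^{-(n-1)/2}$ and $\mathsf c_2=4\pi\,\Gamma(1+\frac1{2k})$. Our kernel is the positive function
$$
\phi(v)=\mathsf c_1\mathsf c_2\,\mathcal I\big(\sigma^{-1/2k}e^{-\sigma}\big)(v)=\mathsf c_1\mathsf c_2\,e^{av}\int_0^\infty r^{-\frac12-\frac1{2k}}\,\Theta(r)\,e^{-re^v}dr .
$$
Lemma \ref{lem_I} with $\vartheta=\theta\pm3\kappa$ gives
\begin{equation}\label{phibound}
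|\phi(v)|\leq C_Ne^{-3\kappa|\re v|}\qquad\forall v\in S_N .
\end{equation}
For $s\in\R$, the same substitution gives
\begin{equation}\label{phishift}
\mathsf c_1\mathsf c_2\,\mathcal I\big(\sigma^{-1/2k}e^{-\sigma e^{-s}}\big)(v)=e^{as}\phi(v-s).
\end{equation}
Convolution with $\phi$ is strongly smoothing, but it can be inverted modulo flat functions. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop_deconv}
There are arbitrarily small $\kappa>0$ with the following property. Let $\mathcal E$ be an admissible family and let $\varepsilon>0$. Then every $R\in\mathcal E$ can be written on $[0,+\infty)$ as $R=\phi*g+f$, where $g$ is real and continuous, $|g(s)|\leq\varepsilon e^{-\kappa s}$ on $\R$, and the functions $f$ form a flat family.
\end{proposition}

\section{The realization theorem}\label{sec_main}
\subsection{Main result}
Fix $\kappa$ satisfying \eqref{kappa} and Proposition \ref{prop_deconv}. A \emph{weight} is a function $m=e^h$, where $h\in C^\infty(\R)$ is real, $|h'|\leq\kappa/2$, and all derivatives of $h'$ are bounded. By \eqref{phibound}, $(\phi*m)/m$ is bounded above and below by positive constants.

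\begin{theorem}\label{thm_main}
Let $M$ be a closed connected manifold of dimension $n$, let $m$ be a weight and let $R$ be an admissible function. Then $M$ carries a smooth almost-Riemannian structure and a smooth positive measure that have the three properties of Theorem \ref{thmII3} and satisfy
$$
t^\gamma Z(t)=(\phi*m)(v)+R(v)+\OO(t^\infty).
$$
\end{theorem}

\subsection{Proof of Theorems \ref{thmII1}, \ref{thmII2} and \ref{thmII3}}
All the structures below are given by Theorem \ref{thm_main}, so Theorem \ref{thmII3} needs no separate argument.

\paragraph{Prescribed expansion.}
Take $\gamma=\gamma_0$, and $\kappa$ with $3\kappa K<\gamma_0-\gamma_1$. On polynomials, convolution with $\phi$ is triangular with diagonal entries $\int\phi>0$. So there is a polynomial $Q$, with positive leading coefficient, such that $(\phi*Q)(v)=P_0(v/K)$. Let $m$ be a weight that equals $Q$ near $+\infty$ and is constant near $-\infty$. By \eqref{phibound}, $\phi*(Q-m)$ is admissible. By Borel summation there is a bounded function $R^1\sim\sum_{j\geq1}e^{-(\gamma_0-\gamma_j)v/K}P_j(v/K)$, which is admissible by Remark \ref{rem_adm}. Theorem \ref{thmII1} follows by taking $R=R^1+\phi*(Q-m)$.

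\paragraph{Regularly varying laws.}
Write $F(\lambda)=\lambda^\gamma\upsilon(\lambda)$. By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, there is a weight $m=e^h$ with $h'\to0$ and $m(s)\int\phi\sim\Gamma(\gamma+1)\,\upsilon(e^{s/K})$ at $+\infty$. By dominated convergence, $\phi*m\sim m\int\phi$. With $R=0$ we get $Z(t)\sim\Gamma(\gamma+1)F(1/t)$, and Karamata's theorem \cite[Theorem 1.7.1]{BGT} gives $N(\lambda)\sim F(\lambda)$.

\paragraph{No Weyl exponent.}
Take $R=0$ and $h(s)=\frac\kappa8s\sin(\ln s)$ for large $s$. Then
$$
\frac{\ln Z(t)}{\ln(1/t)}=\gamma+\frac{K\kappa}8\sin(\ln v)+\oo(1).
$$
If $N(\lambda)=\lambda^{\gamma'+\oo(1)}$, then $Z(t)=t\int_0^\infty e^{-t\lambda}N(\lambda)\,d\lambda=t^{-\gamma'+\oo(1)}$, which is a contradiction. An infinite limit is excluded by $N(\lambda)\leq e\,Z(1/\lambda)$.

\paragraph{Natural boundary.}
Let $(\omega_j)$ be a dense sequence of distinct points of $(0,+\infty)$. Take $m=1$ and $R(v)=e^{-v}\sum_j2^{-j}e^{-b\omega_j}\cos(\omega_jv)$, which is admissible. By Mellin transform, the spectral zeta function satisfies, modulo an entire function,
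$$
\Gamma(z)\zeta_\triangle(z)=\frac{\int\phi}{z-\gamma}-\frac1z+\sum_{j,\pm}\frac{2^{-j-1}e^{-b\omega_j}}{z-(\gamma-K)\pm iK\omega_j},\qquad\re z>\gamma-K .
$$
The residues are summable. So this function blows up when $z$ approaches any of the points $\gamma-K\pm iK\omega_j$ horizontally, and these points are dense in the line $\re z=\gamma-K$. \qed

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}
\subsection{Definition of the structures}\label{sec_struct}
Let $\T=\R/\Z$. Since $\T^{n-1}$ embeds in $\R^n$ as a two-sided hypersurface, $M$ contains an open set diffeomorphic to $(-3,3)\times\T^{n-1}$. On it we use the coordinates
$$
x\in(-3,3),\qquad y\in\T,\qquad q=(p,u,z)\in\T^3\times\T\times\T^{n-6}.
$$
Fix $\Omega\in C^\infty(\T^3)$ with $\Omega(p)=|p|^2$ for $|p|\leq\frac14$ and $\Omega\geq\frac1{16}$ elsewhere. Fix also $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Set
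$$
\Lambda(s)=s^2m(s),\qquad\varrho(s)=e^{-as}\Lambda(s).
$$
At $+\infty$, the function $\varrho$ and all its derivatives are $\OO(e^{-(a-\kappa)s})$. Let $l_0$ be a large integer, to be fixed in Section \ref{sec_stairs}, such that $\varrho\leq\frac18$ on $[l_0,+\infty)$.

A \emph{profile} is a continuous function $s:\T\to[l_0,+\infty]$ that is infinite at finitely many points at most, is smooth elsewhere, and satisfies
\begin{equation}\label{profile}
|s^{(i)}|\leq A_i\,s^{20i}\qquad\forall i\geq1 .
\end{equation}
Here $A_i=\sup|\chi_0^{(i)}|$, where $\chi_0$ is a fixed increasing smooth bijection of $[0,1]$ all of whose derivatives vanish at $0$ and $1$. Given a profile, we put
$$
b_1=\Omega(p)-\varrho(s(u))^2,\qquad b_2=e^{-s(u)/2k},\qquad W=b_1^{2k}+b_2^{2k}.
$$
By \eqref{profile}, the functions $\varrho(s(u))$ and $b_2$ are smooth on $\T$ and vanish to infinite order where $s=+\infty$. Moreover, $b_1$ and $b_2$ are bounded in $C^\infty$, uniformly over all profiles.

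On $\{|x|\leq\frac52\}$ we take the Lebesgue measure and the sR structure generated by
$$
\partial_x,\qquad\partial_{q_1},\dots,\partial_{q_{n-2}},\qquad x^K\partial_y,\qquad\psi(x)\,b_1^k\,\partial_y,\qquad\psi(x)\,b_2^k\,\partial_y .
$$
Near $\{2\leq|x|\leq\frac52\}$ it is Riemannian and does not depend on the profile. We extend the structure and the measure to the rest of $M$, once and for all, by a Riemannian metric and a smooth positive measure.

The H\"ormander condition holds because $(\mathrm{ad}\,\partial_x)^K(x^K\partial_y)=K!\,\partial_y$. On $\{|x|\leq\frac52\}$,
$$
\triangle=\partial_x^2+\Delta_q+V\partial_y^2,\qquad V=x^{2K}+\psi(x)^2W(q).
$$
The singular set is $\{x=0,\ p=0,\ s(u)=+\infty\}$. Each component is a torus of dimension $n-5$, and it is equisingular because the translations in $(y,z)$ preserve the structure nearby. Along it, $V$ agrees with $x^{2K}+|p|^{4k}$ to infinite order.

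\subsection{The local heat trace}
Lift $V$ to $\R^{n-1}$, and let $e^V$ be the diagonal heat kernel of $\partial_x^2+\Delta_q+V\partial_y^2$ on $\R^n$. Let $B$ be the Brownian loop at $0$ in $\R^{n-1}$, of duration $1$, whose generator is the Laplacian. For a function $F$ on $\R^{n-1}$, write
$$
\overline F=\int_0^1F\big((x,q)+\sqrt t\,B_r\big)\,dr .
$$
The Fourier transform in $y$ and the Feynman--Kac formula give
\begin{equation}\label{FK}
e^V(t;x,q)=(4\pi t)^{-n/2}\,\E\big[\overline V^{\,-1/2}\big].
\end{equation}
We define
$$
\mathcal F(v,u)=t^\gamma\int_{-2}^2\int_{\T^3}e^V(t;x,q)\,dp\,dx .
$$
By Section \ref{sec_reminders}, for each profile,
\begin{equation}\label{Zsplit}
t^\gamma Z(t)=\int_\T\mathcal F(v,u)\,du+t^\gamma Z_{\mathrm{out}}(t)+\OO(t^\infty),
\end{equation}
where $Z_{\mathrm{out}}$ has a classical expansion and does not depend on the profile.

\begin{lemma}\label{lem_local}
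As the profile and the point $u$ vary, with $s(u)<+\infty$:
\begin{enumerate}
\item the functions $v\mapsto\mathcal F(v,u)-\Lambda(s(u))\,\phi(v-s(u))$ form an admissible family;
\item the differences $\mathcal F(\cdot,u)-\mathcal F'(\cdot,u')$, taken for two profiles whose infinite jets at $u$ and $u'$ are the same, form a flat family.
\end{enumerate}
\end{lemma}

\begin{proof}
All the estimates below are uniform in the profile and in $u$.

\smallskip\noindent\emph{Step 1: separation of the variable $x$.}
Let $V_0=x^{2K}+W$, and let $V_*$ stand for $V$ or $V_0$. By Jensen's inequality,
$$
\overline{V_*}\geq\overline{x^{2K}}\geq(tY)^K,\qquad Y=\int_0^1(B^1_r)^2dr-\Big(\int_0^1B_r^1\,dr\Big)^2 .
$$
The variable $Y$ is a nonnegative Gaussian quadratic form of infinite rank, so it has negative moments of all orders. The event $\sqrt t\,\|B\|_\infty>\frac12\max(|x|,\frac12)$ has probability at most $Ce^{-c(1+x^2)/t}$. By the Cauchy--Schwarz inequality, its contribution to \eqref{FK} is $\OO(t^\infty)$, even after integration over $x\in\R$.

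Outside this event there are two cases. If $|x|\leq\frac12$, then $\overline V=\overline{V_0}$. If $|x|\geq\frac12$, the $i$-th derivative of $\overline{V_*}^{\,-1/2}$ with respect to $\sqrt t$ is $\OO(|x|^{-K}\|B\|^i_\infty)$, and $|x|^{-K}$ is integrable at infinity. We apply Taylor's formula in $\sqrt t$. The odd terms vanish by the symmetry $B\mapsto-B$. It follows that
$$
\int_{-2}^2e^V\,dx-\int_\R e^{V_0}\,dx
$$
has a uniform classical expansion, whose coefficients depend only on the jet of $W$ at $q$. By Remark \ref{rem_adm}, it suffices to prove the lemma for $\mathcal F_0=t^\gamma\int_\R\int_{\T^3}e^{V_0}\,dp\,dx$.

We insert $A^{-1/2}=\pi^{-1/2}\int_0^\infty\sigma^{-1/2}e^{-\sigma A}d\sigma$ in \eqref{FK}. The components of $B$ are independent, and by \eqref{scal},
$$
(4\pi t)^{-1/2}\int_\R\E\big[e^{-\sigma\overline{x^{2K}}}\big]dx=\Theta(t^K\sigma).
$$
Since $t^{\gamma-(n-1)/2}=e^{(\theta-1/2)v}$, we obtain
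\begin{equation}\label{F0}
\mathcal F_0(v,u)=\mathsf c_1\,\mathcal IG^t(v),\qquad G^t(\sigma)=\int_{\T^3}\E\big[e^{-\sigma\overline W}\big]dp .
\end{equation}

\smallskip\noindent\emph{Step 2: expansion in the variables $q$.}
Since $W=b_1^{2k}+b_2^{2k}$ with $b_1,b_2$ bounded in $C^\infty$,
\begin{equation}\label{symbol}
|\sigma\,\partial^\alpha W|\leq C_\alpha(1+|\sigma|)^{|\alpha|/2k}(1+|\sigma|W).
\end{equation}
For $\sigma>0$, the $i$-th derivative of $e^{-\sigma\overline W}$ with respect to $\sqrt t$ is therefore bounded by $C_i\|B\|_\infty^i(1+\sigma)^{i/2k}$. Taylor's formula gives, for every $I\geq1$,
$$
G^t(\sigma)=\sum_{i<I}t^iG_i(\sigma)+\OO\big(t^I(1+\sigma^{I/k})\big).
$$
Here $G_0=\int e^{-\sigma W}dp$, and $G_i$ is the integral over $\T^3$ of $e^{-\sigma W}$ times a polynomial in the quantities $\sigma\partial^\alpha W$, each monomial containing $2i$ derivatives. So $G_i$ is entire and depends only on the jet of $s$ at $u$.

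By Lemma \ref{lem_I}, the remainder contributes $\OO(e^{\theta v-I(1/K-1/k)v})$ to \eqref{F0}. As $k>K$ and $I$ is arbitrary, this proves the second assertion. For the first one, it remains to bound the terms $e^{-iv/K}\mathcal IG_i(v)$ on the strips $S_N$.

\smallskip\noindent\emph{Step 3: the main term.}
Write $s=s(u)$ and $\varrho=\varrho(s)$. We claim that, on every sector and for every $\vartheta\in[\frac1{2k},\frac3{4k}]$,
\begin{equation}\label{G0}
G_0(\sigma)=\mathsf c_2\,\varrho\,\sigma^{-1/2k}e^{-\sigma e^{-s}}+\OO(|\sigma|^{-\vartheta}).
\end{equation}
For $|\sigma|\leq1$, both $G_0$ and the main term are $\OO(|\sigma|^{-1/2k})$. For $|\sigma|\geq1$, up to an exponentially small error,
$$
\int_{\T^3}e^{-\sigma b_1^{2k}}dp=\int_{\R^3}e^{-\sigma(|p|^2-\varrho^2)^{2k}}dp=2\pi\int_\R e^{-\sigma w^{2k}}\sqrt{(w+\varrho^2)_+}\,dw .
$$
The claim follows from $\big|\sqrt{(w+\varrho^2)_+}-\varrho\big|\leq|w|^{1/2}$.

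Take $\vartheta=\theta+3\kappa$. By \eqref{phishift} and Lemma \ref{lem_I},
$$
\mathsf c_1\mathcal IG_0(v)=\Lambda(s)\,\phi(v-s)+\OO(e^{-3\kappa\,\re v})\qquad\text{on }S_N .
$$

\smallskip\noindent\emph{Step 4: the other terms.}
Since $\varrho\leq Ce^{-(a-\kappa)s}$, \eqref{G0} with $\vartheta=\theta-\kappa$ gives $G_0(\sigma)\leq C\sigma^{-\theta+\kappa}$ for $\sigma>0$. On a sector, \eqref{symbol} then gives
$$
|G_i(\sigma)|\leq C(1+|\sigma|)^{i/k}G_0(c|\sigma|)\leq C(1+|\sigma|^{i/k})\,|\sigma|^{-\theta+\kappa}.
$$
We apply the estimate in the proof of Lemma \ref{lem_I} to each of the two powers. For $i\geq1$, it shows that $e^{-iv/K}\mathcal IG_i(v)$ is holomorphic and grows at most exponentially on $S_N$. For $\re v\geq0$ it is bounded by
$$
Ce^{(\kappa-i(1/K-1/k))\re v}\leq Ce^{-3\kappa\,\re v}.
$$
Remark \ref{rem_adm} concludes the proof.
\end{proof}

\subsection{Staircase profiles}\label{sec_stairs}
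\paragraph{The heights.}
For each integer $l\geq l_0$, take the $l^2$ Gauss--Legendre nodes of $[l,l+1]$. Enumerate all these nodes as $s_1<s_2<\cdots$, and set $s_0=l_0$. For $s_j\in(l,l+1)$, let $w_j$ be its quadrature weight. Let $L_j$ be its Lagrange polynomial on $[l,l+1)$, extended by zero to $\R$. Whenever $j$ and $l$ appear together, $l=\lfloor s_j\rfloor$.

The quadrature is exact in degree less than $2l^2$, so $\int L_j^2=w_j\leq1$. A polynomial of degree less than $l^2$ on a unit interval satisfies $\|P\|_\infty\leq l^2\|P\|_2$. Hence
\begin{equation}\label{gauss}
\int|L_j|\leq1,\qquad\|L_j\|_\infty\leq l^2,\qquad w_j\geq l^{-4}.
\end{equation}

\paragraph{The profiles.}
For $j\geq0$, the $j$-th \emph{ramp} is the function
$$
u\mapsto s_j+(s_{j+1}-s_j)\,\chi_0(s_j^{20}u),\qquad 0\leq u\leq s_j^{-20}.
$$
A \emph{plateau} is an interval on which $s$ equals one of the $s_j$. A \emph{tower} climbs all the ramps in order, takes the value $+\infty$ at their accumulation point, and descends along their mirror images. Plateaus with summable lengths may be inserted between consecutive ramps.

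A \emph{staircase} is a function on $\T$ made of two towers separated by two plateaus of height $s_0$ and of positive length. It satisfies \eqref{profile}, so it is a profile. By Section \ref{sec_struct}, it has the first two properties of Theorem \ref{thmII3}.

Let $L=\OO(l_0^{-17})$ be the total length of the ramps in the two towers, and let $\ell_j$ be the total length of the plateaus of height $s_j$. Any numbers $\ell_j\geq0$, $j\geq1$, with $L+\sum_{j\geq1}\ell_j<1$ come from a staircase. We are free to share each $\ell_j$ between the two towers. Let $\nu$ be the image under $s$ of the measure $\Lambda(s(u))\,du$ restricted to the ramps. It does not depend on the plateaus, and
\begin{equation}\label{nu}
\nu([l,l+1))\leq Cl^{-16}m(l).
\end{equation}

\paragraph{The heat trace.}
Let $F_j(v)$ be the function $\mathcal F$ of the constant profile $s\equiv s_j$. For $j\geq1$, set
$$
\Phi_j=\frac{F_j-F_0}{\Lambda(s_j)},\qquad c_j=\Lambda(s_j)\,\ell_j .
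$$
By the first assertion of Lemma \ref{lem_local} and by \eqref{phibound},
\begin{equation}\label{Phi}
\text{the functions }\ \Lambda(s_j)\big(\Phi_j-\phi(\cdot-s_j)\big)\ \text{ form an admissible family.}
\end{equation}
In \eqref{Zsplit}, split $\T$ into ramps and plateaus, and use $\ell_0=1-L-\sum_{j\geq1}\ell_j$. The second assertion of Lemma \ref{lem_local} shows that, for every staircase,
\begin{equation}\label{affine}
t^\gamma Z(t)=T(v)+\sum_{j\geq1}c_j\Phi_j(v)+\OO(t^\infty),
\end{equation}
where $T$ does not depend on the plateaus. One can take for $T$ the sum of $(1-L)F_0$, of $t^\gamma Z_{\mathrm{out}}$, and of the integral of $\mathcal F$ over the ramps of one fixed staircase. By the first assertion, $T-\phi*\nu$ is admissible.

\paragraph{Sampling a measure.}
For a real Radon measure $\rho$ on $\R$, we set
$$
c_j(\rho)=\int L_j\,d\rho,\qquad\|\rho\|=\int e^{-3\kappa|s|}\,d|\rho|(s)+\sum_{j\geq1}\frac{|c_j(\rho)|}{\Lambda(s_j)} .
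$$

\begin{lemma}\label{lem_sampling}
The functions $\phi*\rho-\sum_jc_j(\rho)\Phi_j$, for $\|\rho\|\leq1$, form an admissible family.
\end{lemma}

\begin{proof}
By \eqref{Phi}, we may replace $\Phi_j$ with $\phi(\cdot-s_j)$. The function then equals $\int r(v,s)\,d\rho(s)$, where
$$
r(v,s)=\phi(v-s)-\sum_jL_j(s)\,\phi(v-s_j).
$$
It suffices to show that $|r(v,s)|\leq C_Ne^{-3\kappa|s|}e^{-3\kappa\,\re v}$ for $v\in S_N$.

For $s<l_0$ this follows from \eqref{phibound}. For $s\in[l,l+1)$, $r$ is the interpolation error of $s\mapsto\phi(v-s)$. By \eqref{phibound}, this function is holomorphic and bounded by $C_Ne^{3\kappa l}e^{-3\kappa\,\re v}$ within distance $\frac12N^{-2}$ of the interval. By Bernstein's theorem, it is approximated by polynomials of degree less than $l^2$ with an error smaller by a factor $C_Ne^{-\epsilon_Nl^2}$, where $\epsilon_N>0$. By \eqref{gauss}, the Lebesgue constant is at most $l^4$. The bound follows.
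\end{proof}

We apply this to $\rho_0=m(s)\,ds-\nu$, and set $c_j^0=c_j(\rho_0)$. By Jackson's theorem, $m$ is within $Cl^{-6}m(l)$ of a polynomial $P$ of degree $l^2$ on $[l,l+1]$. Exactness of the quadrature gives $\int L_jP=w_jP(s_j)$. With \eqref{gauss} and \eqref{nu}, we obtain
\begin{equation}\label{c0}
c_j^0=w_j\,m(s_j)\big(1+\OO(l^{-2})\big),
\end{equation}
with a constant independent of $l_0$. We now fix $l_0$ so large that
\begin{equation}\label{l0}
\frac12\leq\frac{c^0_j}{w_j\,m(s_j)}\leq2\quad\forall j\geq1,\qquad L+4\sum_{l\geq l_0}l^{-2}<1 .
\end{equation}
Every sequence with $0\leq c_j\leq2c_j^0$ then comes from a staircase, since $\ell_j\leq4w_j/s_j^2$. We also have $\|\rho_0\|<+\infty$. By Lemma \ref{lem_sampling},
\begin{equation}\label{base}
T+\sum_jc_j^0\Phi_j=\phi*m+R^0,\qquad\text{with $R^0$ admissible.}
\end{equation}

\subsection{End of the proof}
\paragraph{Correction of the lengths.}
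If $|g(s)|\leq e^{-\kappa s}$ on $\R$, then $|c_j(g\,ds)|\leq e^{-\kappa l}$ by \eqref{gauss}. Since $m(s)\geq\Cst\,e^{-\kappa s/2}$ for $s\geq0$, the norms $\|g\,ds\|$ are bounded. By Lemma \ref{lem_sampling}, the function $R-R^0$ and the functions $\phi*g-\sum_jc_j(g\,ds)\Phi_j$, for all such $g$, form an admissible family $\mathcal E$.

Let $\varepsilon\leq\frac12$, and start from $E^0=R-R^0$. Given $E^i\in\mathcal E$, Proposition \ref{prop_deconv} provides $g_i$ and $f_i$ with $|g_i|\leq\varepsilon e^{-\kappa s}$ and
$$
E^i=\phi*g_i+f_i=\sum_jc_j(g_i\,ds)\,\Phi_j+\varepsilon E^{i+1}+f_i ,
$$
where $E^{i+1}\in\mathcal E$ by the definition of $\mathcal E$. The family $\mathcal E$ is uniformly bounded, and the family $(f_i)$ is flat. Multiplying by $\varepsilon^i$ and summing over $i$, we find
\begin{equation}\label{corr}
R-R^0=\sum_jc_j'\Phi_j+\OO(t^\infty),\qquad|c_j'|\leq2\varepsilon e^{-\kappa l}.
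\end{equation}
By \eqref{gauss} and \eqref{l0}, $c_j^0\geq\Cst\,l^{-4}e^{-\kappa l/2}$. So for $\varepsilon$ small enough, $|c_j'|\leq c_j^0$ for all $j$, and the sequence $c_j=c_j^0+c_j'$ comes from a staircase. By \eqref{affine}, \eqref{base} and \eqref{corr}, this staircase satisfies
$$
t^\gamma Z(t)=(\phi*m)(v)+R(v)+\OO(t^\infty),
$$
however its plateaus are shared between the two towers.

\paragraph{The Weyl measure.}
For $j\geq1$, put the plateau of height $s_j$ in the first tower if $\lfloor\log_2s_j\rfloor$ is even, and in the second tower otherwise. Let $f\in C^0(M)$ depend only on $u$ in $\{|x|\leq2\}$, with $f=1$ on the first tower and $f=0$ on the second. By locality and Lemma \ref{lem_local},
$$
t^\gamma\int_Mf\,e(t,\cdot,\cdot)\,d\mu=\int_\T f(u)\,\Lambda(s(u))\,\phi(v-s(u))\,du+\OO(e^{-3\kappa v}),
$$
where $e$ is taken on the diagonal. The same holds with $f$ replaced by $1$.

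Take $v=3\cdot2^{i-1}$, the midpoint of $[2^i,2^{i+1}]$, and let $i\to+\infty$. We have $\sum_{\lfloor s_j\rfloor=l}c_j\leq Cm(l)$ and $m(s)\leq m(v)e^{\kappa|v-s|/2}$. By \eqref{phibound} and \eqref{nu}, the ramps and the plateaus with height outside $[2^i,2^{i+1}]$ contribute $\oo(m(v))$, and so does the error term. All the other plateaus lie in one tower, and $t^\gamma Z(t)\geq\Cst\,m(v)$. Therefore
$$
\frac1{Z(t)}\int_Mf\,e(t,\cdot,\cdot)\,d\mu
$$
tends to $1$ along even $i$ and to $0$ along odd $i$. The local Weyl measure does not exist. \qed

\appendix
\part{Appendix}
\section{Deconvolution modulo flat functions}\label{app}
We prove Proposition \ref{prop_deconv}. We write $\widehat f(\omega)=\int f(v)e^{-i\omega v}dv$ and $\phi_\kappa(v)=e^{\kappa v}\phi(v)$.

\subsection{A lower bound for the Fourier transform}

\begin{lemma}\label{lem_lower}
There are arbitrarily small $\kappa>0$ such that, for some $c,A>0$,
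\begin{equation}\label{lower}
|\widehat{\phi_\kappa}(\omega)|\geq c\,(1+|\omega|)^{-A}e^{-b|\omega|}\qquad\forall\omega\in\R .
\end{equation}
\end{lemma}

\begin{proof}
In the definition of $\phi$, integrate first in $v$ and then in $r$. This gives
$$
\widehat{\phi_\kappa}(\omega)=\mathsf c_1\mathsf c_2(K+1)\,\Gamma(a+\kappa-i\omega)\,\Gamma(z)\sum_jE_j^{-z},\qquad z=(K+1)\Big(\frac12-\theta-\kappa+i\omega\Big).
$$
Since $\theta+\kappa<\beta$, the point $z$ lies in the half-plane of absolute convergence $\re z>\frac{K+1}{2K}$. By Stirling's formula, the product of the two Gamma factors satisfies \eqref{lower}. It remains to find lines on which $f(z)=\sum_j(E_0/E_j)^z$ has a polynomial lower bound. We use a classical argument for almost periodic functions (see \cite[Chapter VI]{Levin}).

The function $f$ is bounded on each closed half-plane contained in its domain, and it tends to $1$ uniformly as $\re z\to+\infty$. So its vertical translates form a normal family, and no limit of them vanishes identically. Let $J\subset J'$ be compact intervals of $(\frac{K+1}{2K},+\infty)$, with $J$ in the interior of $J'$. Let $\mathcal Z$ be the set of zeros of $f$ with real part in $J'$. By compactness and Hurwitz's theorem, there are $A',c'>0$ such that $\mathcal Z$ has at most $A'$ points in each horizontal strip of height one, and
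$$
|f(z)|\geq c'\min\big(1,\mathrm{dist}(z,\mathcal Z)\big)^{A'}\qquad\text{for }\re z\in J .
$$
The intervals with center $\re z$ and radius $\epsilon(1+|z|)^{-2}$, for $z\in\mathcal Z$, have total length $\OO(\epsilon)$. On a vertical line whose abscissa is in $J$ and avoids these intervals, $f$ has a polynomial lower bound. Letting $\epsilon\to0$, we see that almost every small $\kappa$ is suitable.
\end{proof}

The exponential rate $b$ in \eqref{lower} is exactly the half-width of the strip on which Lemma \ref{lem_I} gives holomorphic extensions. The next argument depends on this equality.

\subsection{Proof of Proposition \ref{prop_deconv}}
Take $\kappa$ as in Lemma \ref{lem_lower}, and let $(C_N)$ be the constants of $\mathcal E$ in \eqref{adm}. Choose a nondecreasing sequence of integers $N_l\to+\infty$ such that $N_l\leq l$ and $C_{N_l}\leq l$ for all $l\geq l_1$. The integer $l_1$ will be increased below. Define the entire functions
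$$
\pi_l(v)=\frac1{\sqrt\pi}\int_l^{l+1}e^{-(v-w)^2}dw,\qquad\chi_l(\omega)=\frac1{\sqrt\pi}\int_{-lN_l}^{lN_l}e^{-(\omega-w)^2}dw .
$$
For $R\in\mathcal E$, set $r_l(v)=e^{\kappa v}\pi_l(v)R_{N_l}(v)$. All the estimates below are uniform in $R$.

\paragraph{Localization in $v$.}
On $[0,+\infty)$ we have
$$
R-\sum_{l\geq l_1}\pi_lR_{N_l}=\Big(1-\sum_{l\geq l_1}\pi_l\Big)R+\sum_{l\geq l_1}\pi_l\,(R-R_{N_l}).
$$
The first term has Gaussian decay. Given $N$, so do the finitely many terms with $N_l<N$. The other terms add up to at most $e^{-Nv}\sum_ll\,\pi_l(v)\leq C(1+v)e^{-Nv}$. Hence $e^{\kappa v}R-\sum_{l\geq l_1}r_l$ is flat.

\paragraph{Localization in $\omega$.}
Shifting the path of integration to the boundary of $S_{N_l}$ gives, for $\omega\in\R$ and $y\geq0$,
\begin{equation}\label{rhat}
|\widehat{r_l}(\omega+iy)|\leq C_y\,l\,e^{(y-2\kappa)l}\,e^{-(b-N_l^{-2})|\omega|}.
\end{equation}
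Let $r_l'$ be the inverse Fourier transform of $(1-\chi_l)\widehat{r_l}$. We have
$$
|1-\chi_l(\omega+iy)|\leq e^{y^2}(1-\chi_l(\omega)),\qquad\int_\R(1-\chi_l(\omega))\,e^{-|\omega|}\,d\omega\leq Ce^{-lN_l},
$$
and $b-N_l^{-2}\geq1$. Shifting the inversion integral to $\R+iy$, we get
$$
|r_l'(v)|\leq C_y\,l\,e^{(y-N_l)l}\,e^{-yv}\qquad\forall v\geq0 .
$$
Since $N_l\to+\infty$, this is summable in $l$ for every $y$. So $\sum_{l\geq l_1}r_l'$ is flat.

\paragraph{Division.}
By \eqref{lower} and by \eqref{rhat} with $y=0$,
$$
\big\|\chi_l\,\widehat{r_l}/\widehat{\phi_\kappa}\big\|_{L^1}\leq Cl\,e^{-2\kappa l}\int_\R\chi_l(\omega)(1+|\omega|)^Ae^{|\omega|/N_l^2}\,d\omega\leq Cl^{2A+3}e^{-2\kappa l+l/N_l}.
$$
This is summable in $l$. Choose $l_1$ so large that the sum over $l\geq l_1$ is at most $\varepsilon$. Let $G$ be the inverse Fourier transform of $\sum_{l\geq l_1}\chi_l\widehat{r_l}/\widehat{\phi_\kappa}$. It is continuous, $|G|\leq\varepsilon$, and
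$$
\phi_\kappa*G=\sum_{l\geq l_1}(r_l-r_l').
$$
By the two previous steps, the right-hand side differs from $e^{\kappa v}R$ by a flat function. The function $g(s)=e^{-\kappa s}\,\re G(s)$ has the required properties. \qed

\end{document}
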